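\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\DM}{\mathrm{DM}_{Nis}^{eff}(k)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}

\title[Universal regular homomorphisms]{A short proof of the existence of universal regular homomorphisms in motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kohrita proved that universal regular homomorphisms exist for Suslin homology in degree zero and for motivic cohomology with compact supports of degree $m$ and weight $n$ with $m\leq n+2.$ We give a short proof, for all separated schemes of finite type over an algebraically closed field of any characteristic. Both cases are deduced from one finiteness statement in \'etale cohomology. We still use the Beilinson--Lichtenbaum theorem, but we do not need Gabber's alterations, Kelly's localization theorem, Albanese schemes, multiplicative morphisms, or maximal and unpointed regular homomorphisms.
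\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and write $\DM$ for Voevodsky's category of effective motives over $k$ with integral coefficients (\cite[Definition 11.1.1]{CD}, \cite[Lecture 14]{MVW}). A scheme $X$ has a motive $M(X)$ and a motive with compact supports $M^c(X),$ given by the sheaves with transfers $\Z_{tr}(X)$ and $z_{equi}(X,0).$ For every motive $A,$ Kohrita \cite{Kohrita} defined the algebraic part $\Gamma_{alg}(A)$ of the group $\Gamma(A):=\Hom_{\DM}(\Z,A),$ as well as regular homomorphisms from $\Gamma_{alg}(A)$ to semi-abelian varieties. These notions are recalled in Subsection~\ref{sub: algebraic part}. Our purpose is to give a simpler proof of his main result, \cite[Theorem 1.1]{Kohrita}.

\begin{thm}[Kohrita; see Subsection~\ref{sub: existence}]\label{thm: main}
Let $X$ be a separated scheme of finite type over $k,$ and let $n\geq 0$ and $m\leq n+2$ be integers. Each of the groups
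\[\Gamma_{alg}(M(X))\quad\text{and}\quad\Gamma_{alg}(\underline{\Hom}(M^c(X),\Z(n)[m]))\]
admits a universal regular homomorphism.
\end{thm}

For smooth projective $X$ and $(m,n)=(4,2),$ this is Murre's theorem on cycles of codimension two (\cite[Theorem A]{Murre}). Like Kohrita, we follow Murre's strategy of controlling regular homomorphisms by $l$-torsion. We shorten the argument in three places.

(1) The first step is that a universal regular homomorphism exists as soon as $\Gamma_{alg}(A)$ has finite $l$-torsion. In \cite{Kohrita}, this is proved with Serre's maximal morphisms, as adapted by Saito and Murre (\cite{SerreAlb, Saito, Murre}), and with a multiplicative retraction $M(J)\to M(C)$ for the generalized Jacobian $J$ of an affine curve $C.$ The retraction serves to realize a homomorphism $J(k)\to\Gamma_{alg}(A)$ by a family over $J.$ We observe that the homomorphism alone is enough. The universal target is then the quotient of a single product of Jacobians by a minimal kernel (Proposition~\ref{prop: criterion}).

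(2) For $M^c(X),$ the proof in \cite{Kohrita} reduces to smooth proper schemes inside the category of Nisnevich motives. This takes Gabber's alterations of degree prime to $l$ and the localization triangle of Kelly \cite{Kelly}, whose proof goes through descent and the slice filtration in stable motivic homotopy theory. We reverse the order of the steps. As $M^c(X)$ is a sheaf placed in degree $0,$ the Beilinson--Lichtenbaum theorem applies to it directly (Proposition~\ref{prop: compact}). The reduction to smooth schemes can then be made in \'etale cohomology, where de Jong's theorem and proper cohomological descent suffice (Proposition~\ref{prop: finite}).

(3) For $M(X),$ the proof in \cite{Kohrita} is a separate argument with unpointed regular homomorphisms and the Albanese schemes of Serre and Ramachandran. Here this case follows from the same Proposition~\ref{prop: finite} by Suslin rigidity (Proposition~\ref{prop: Suslin}).

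The Beilinson--Lichtenbaum theorem, and with it the norm residue theorem, remains an input, as in \cite{Kohrita}. The other results we quote are standard, and we state them where they are used. No result of \cite{Kohrita} is assumed.

Our contribution is the route, and the techniques along it are borrowed. Mapping a product of Jacobians onto the target of a regular homomorphism is taken from Kahn's repair of Murre's proof (\cite[Remark 1 and the paragraph after it]{Kahn}). Bondarko applied the Beilinson--Lichtenbaum theorem to general motives as a statement about truncated complexes in \cite[Section 7.5]{Bondarko}, and Kahn's appendix to \cite{Kohrita} proves finiteness for geometric \'etale motives by means of Gabber's theorem. Propositions~\ref{prop: finite} and \ref{prop: Suslin} are in substance due to Suslin and Voevodsky, who work with the $h$- and $qfh$-topologies (\cite{SV, Suslin}; see also \cite[Section 2.2]{KellySuslin}, and \cite{Geisser} for the role of de Jong's theorem). We give direct proofs using their ideas. The induction in Lemma~\ref{lem: vanishing} is modelled on an argument of Friedlander and Voevodsky for the $cdh$-topology (\cite[Section 5]{FV}).

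\medskip
\noindent{\it Convention.} The field $k$ is algebraically closed, and $l$ is a fixed prime different from its characteristic. Apart from spectra of extension fields of $k,$ all schemes are separated of finite type over $k.$ For an abelian group $G,$ the kernel of multiplication by $a$ is written ${}_aG.$

\section{Universal regular homomorphisms}

In this section, $A$ is an arbitrary object of $\DM.$

\subsection{Algebraic part and regular homomorphisms}\label{sub: algebraic part}

By a {\bf family} we mean a morphism $Y\colon M(T)\to A,$ where $T$ is smooth, connected and quasi-projective. For $t\in T(k),$ put $Y_t:=Y\circ M(t)\in\Gamma(A).$

\begin{defn}[{\cite[Definitions 2.3 and 2.11]{Kohrita}}]
The {\bf algebraic part} $\Gamma_{alg}(A)$ consists of the elements $Y_{t_1}-Y_{t_0},$ where $Y\colon M(T)\to A$ is a family and $t_0,t_1\in T(k).$

Let $S$ be a semi-abelian variety. A homomorphism $\phi\colon\Gamma_{alg}(A)\to S(k)$ is {\bf regular} if, for all such $Y$ and $t_0,$ the map $t\mapsto\phi(Y_t-Y_{t_0})$ comes from a morphism $T\to S.$ It is {\bf universal} if, in addition, every regular $\phi'\colon\Gamma_{alg}(A)\to S'(k)$ equals $h\circ\phi$ for exactly one homomorphism of semi-abelian varieties $h\colon S\to S'.$
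\end{defn}

The set $\Gamma_{alg}(A)$ is a subgroup: the difference of elements coming from families $Y$ over $T$ and $Y'$ over $T'$ comes from the family $Y\circ M(pr_1)-Y'\circ M(pr_2)$ over $T\times T'.$

Recall that products, quotients and smooth connected closed subgroups of semi-abelian varieties are semi-abelian. If $S$ is semi-abelian, then $S(k)$ is $l$-divisible and ${}_{l^\nu}S(k)$ has at least $l^{\nu\dim S}$ elements.

\subsection{Parametrization by Jacobians}

Let $C$ be a smooth connected affine curve with a point $c_0\in C(k),$ and let $\bar C$ be its smooth completion. The generalized Jacobian $J_C$ of $\bar C$ for the reduced modulus $\bar C\setminus C$ is a semi-abelian variety. The canonical morphism $\iota\colon C\to J_C$ with $\iota(c_0)=0$ has the following properties.
\begin{itemize}
\item[(J1)] The points $\iota(c)$ generate $J_C(k).$ Every morphism from $C$ to a semi-abelian variety $S$ that sends $c_0$ to $0$ is the composite of $\iota$ and a homomorphism $J_C\to S$ (\cite[Chapters III and V]{SerreGACC}).
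\item[(J2)] The rule $\iota(c)\mapsto M(c)-M(c_0)$ identifies $J_C(k)$ with the degree zero part of the Suslin homology group $\Gamma(M(C))$ (\cite[Theorem 7.16 and Proposition 14.18]{MVW}).
\end{itemize}

\begin{defn}
Let $J$ be a semi-abelian variety. A group homomorphism $u\colon J(k)\to\Gamma_{alg}(A)$ is {\bf admissible} if, for every regular $\phi\colon\Gamma_{alg}(A)\to S(k),$ the map $\phi\circ u$ comes from a homomorphism of algebraic groups $J\to S.$ The latter is then unique, and we denote it by $\phi u.$
\end{defn}

If $u$ on $J$ and $u'$ on $J'$ are admissible, so is their sum $u+u'$ on $J\times J'.$

\begin{lem}\label{lem: Jacobian}
Every element of $\Gamma_{alg}(A)$ lies in the image of an admissible homomorphism.
\end{lem}

\begin{proof}
Consider $Y_{t_1}-Y_{t_0}$ for a family $Y$ over $T.$ We may assume $t_0\neq t_1.$ Two points of an irreducible variety lie on an irreducible curve (\cite[Section 6, Lemma]{Mumford}). Normalize such a curve, lift the two points, remove a third point, and pull $Y$ back. This reduces us to the case where $T=C$ is a smooth affine curve, which we point at $t_0.$ By (J2), composition with $Y$ gives a homomorphism
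\[u\colon J_C(k)\longrightarrow\Gamma_{alg}(A),\qquad \iota(t)\longmapsto Y_t-Y_{t_0}.\]
If $\phi$ is regular with target $S,$ then (J1) provides a homomorphism $J_C\to S$ that agrees with $\phi\circ u$ on the generators $\iota(t),$ hence on all of $J_C(k).$ So $u$ is admissible.
\end{proof}

\begin{lem}\label{lem: image}
Let $\phi\colon\Gamma_{alg}(A)\to S(k)$ be regular.
\begin{itemize}
\item[(i)] There are a semi-abelian subvariety $S_\phi\subset S$ and an admissible $u$ such that $\phi$ and $\phi\circ u$ both have image $S_\phi(k).$
\item[(ii)] If ${}_l\Gamma_{alg}(A)$ has finite order $l^r,$ then $\dim S_\phi\leq r.$
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose an admissible $u\colon J(k)\to\Gamma_{alg}(A)$ for which the image $S_\phi$ of $\phi u$ has the largest dimension. For any admissible $u',$ the image of $\phi(u+u')$ is a semi-abelian subvariety containing $S_\phi,$ so it equals $S_\phi.$ By Lemma~\ref{lem: Jacobian}, $\phi$ takes its values in $S_\phi(k).$

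(ii) Let $K\subset J(k)$ be the kernel of $\phi\circ u.$ It is a closed subgroup, so it has an $l$-divisible subgroup of some finite index $c.$ For each $\nu,$ the snake lemma gives an exact sequence
\[{}_{l^\nu}J(k)\longrightarrow{}_{l^\nu}S_\phi(k)\longrightarrow K/l^\nu K.\]
The last group has order at most $c.$ The first map factors through ${}_{l^\nu}\Gamma_{alg}(A),$ which has order at most $l^{\nu r}.$ Thus $l^{\nu\dim S_\phi}\leq c\,l^{\nu r}$ for all $\nu.$
\end{proof}

Since the parameter schemes $T$ are reduced, $\phi$ stays regular when $S$ is replaced by $S_\phi.$

\subsection{The existence criterion}

\begin{prop}[cf. {\cite[Corollary 2.20]{Kohrita}}]\label{prop: criterion}
If ${}_l\Gamma_{alg}(A)$ is finite, then $\Gamma_{alg}(A)$ admits a universal regular homomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: image}, we can choose a regular $\phi_0$ for which $d:=\dim S_{\phi_0}$ is largest, and an admissible $u\colon J(k)\to\Gamma_{alg}(A)$ such that $\phi_0u$ has image $S_{\phi_0}.$ For a regular $\phi,$ let $N_\phi\subset J$ be the scheme-theoretic kernel of $\phi u.$ As $J$ is noetherian, one of these closed subschemes is minimal, say $N=N_\Phi.$ We take the target of $\Phi$ to be $S_\Phi$ and show that $\Phi$ is universal.

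Let $\phi\colon\Gamma_{alg}(A)\to S(k)$ be regular. Then $\psi:=(\Phi,\phi)$ is regular with target $S_\Phi\times S,$ and $N_\psi=N\cap N_\phi$ equals $N$ by minimality. The case $\phi=\phi_0$ shows that $N\subset N_{\phi_0},$ whence $\dim J/N\geq d.$ For any $\phi,$ the homomorphisms $\psi u$ and $\Phi u$ induce closed immersions
\[J/N\hookrightarrow S_\psi\qquad\text{and}\qquad J/N\hookrightarrow S_\Phi.\]
Their targets are integral of dimension at most $d,$ so both are isomorphisms. Hence the projection $S_\psi\to S_\Phi$ is an isomorphism. In other words, $S_\psi$ is the graph of a homomorphism $h\colon S_\Phi\to S,$ and so $\phi=h\circ\Phi.$ This determines $h,$ because $\Phi$ is onto $S_\Phi(k).$
\end{proof}

\section{The case of motives of schemes}

It remains to show that ${}_l\Gamma(A)$ is finite for the two motives in Theorem~\ref{thm: main}. In this section, presheaves and sheaves are defined on smooth schemes and have transfers. We abbreviate $z_{equi}(X,0)$ to $z(X).$

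\subsection{Cycles and alterations}

An {\bf alteration} of an integral scheme $V$ will mean a proper, surjective, generically finite morphism $V'\to V$ with $V'$ smooth and connected. By de Jong's theorem \cite[Theorem 4.1]{deJong}, one always exists.

A {\bf hypercover} of a scheme $X$ will mean an augmented simplicial scheme $X_\bullet\to X$ such that every $X_a$ is smooth and the maps $X_0\to X$ and $X_{a+1}\to(\operatorname{cosk}^X_aX_\bullet)_{a+1}$ are proper and surjective. De Jong's theorem allows one to build a hypercover degree by degree, starting from any proper surjection $X_0\to X$ with $X_0$ smooth (\cite[6.2]{Deligne}, \cite[Introduction]{deJong}). Every $X_a$ is proper over $X.$ For an algebraically closed field $\Omega\supset k,$ the surjectivity conditions say that $X_\bullet(\Omega)\to X(\Omega)$ is a trivial Kan fibration, so its fibres are contractible.

\begin{defn}
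A presheaf $F$ is {\bf negligible} if, for every smooth connected $T,$ each section of $F$ over $T$ vanishes on some alteration of $T.$
\end{defn}

Subpresheaves of negligible presheaves are negligible. So are direct sums of negligible presheaves, since alterations can be composed.

Let $T$ be smooth and connected. The group $z(X)(T)$ is free on the integral closed subschemes of $T\times X$ that are quasi-finite and dominant over $T.$ Those that are finite over $T$ span $\Z_{tr}(X)(T).$ Let $\eta\colon\Spec\Omega\to T$ be given by an algebraic closure of $k(T).$ Taking the geometric generic fibre of a cycle defines an injection
\[z(X)(T)\hookrightarrow\Z[X(\Omega)],\qquad s\longmapsto s_\Omega.\]
It commutes with restriction to open subschemes of $X$ and with push-forward of finite correspondences. It also commutes with pull-back along an alteration $T'\to T$ equipped with a lift of $\eta,$ since over a dense open subset of $T$ this is the flat pull-back of cycles.

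\begin{lem}\label{lem: spread}
Let $W\subset T\times X$ be closed and proper over $T.$ Let $b=\sum_{i=1}^rn_ix_i\in\Z[X(\Omega)]$ with $(\eta,x_i)\in W(\Omega)$ for all $i.$ Then there are an alteration $T'\to T$ with a lift of $\eta$ and an element $b'\in\Z_{tr}(X)(T')$ such that $b'_\Omega=b.$
\end{lem}

\begin{proof}
Let $V$ be the reduced closure of the image of $(\eta,x_1,\dots,x_r)$ in $T\times X^r.$ It lies in $W\times_T\dots\times_TW,$ so it is proper over $T,$ and $k(T)\subset k(V)\subset\Omega.$ Take an alteration $T'\to V$ and lift the given $\Omega$-point of $V$ to $T'.$ Put $b'=\sum n_ig_i,$ where $g_i\colon T'\to X$ is given by the $i$-th projection.
\end{proof}

\begin{lem}\label{lem: negligible}
Let $X$ be a scheme.
\begin{itemize}
\item[(i)] For a hypercover $X_\bullet\to X,$ all homology presheaves of the complex
\[P(X_\bullet):=\big(\cdots\longrightarrow\Z_{tr}(X_1)\longrightarrow\Z_{tr}(X_0)\longrightarrow\Z_{tr}(X)\big)\]
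are negligible. Here $\Z_{tr}(X)$ is placed in degree $0.$
\item[(ii)] Suppose $X$ is open in a proper scheme $\bar X,$ with reduced complement $Z.$ Restriction of cycles gives an injection $\Z_{tr}(\bar X)/\Z_{tr}(Z)\to z(X)$ with negligible cokernel.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $X_{-1}=X.$ Let $s\in\Z_{tr}(X_a)(T)$ satisfy $\partial s=0,$ where $a\geq-1.$ The image of the support of $s$ in $T\times X$ is closed and proper over $T.$ The same therefore holds for the preimage $W$ of this set in $T\times X_{a+1}.$ The complex $\Z[X_\bullet(\Omega)]\to\Z[X(\Omega)]$ is the direct sum of the augmented chain complexes of the fibres, each of which is exact. Hence $s_\Omega=\partial b$ for some $b\in\Z[X_{a+1}(\Omega)]$ supported on the fibre of $W$ over $\eta.$ Take $T'$ and $b'$ as in Lemma~\ref{lem: spread}. Then $s|_{T'}=\partial b',$ as both sides have the same geometric generic fibre.

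(ii) Restriction to $T\times X$ kills the generators contained in $T\times Z$ and sends the others to distinct generators. This gives the injectivity. For $s\in z(X)(T),$ apply Lemma~\ref{lem: spread} to $\bar X,$ with $W=T\times\bar X$ and $b=s_\Omega.$ The resulting $b'\in\Z_{tr}(\bar X)(T')$ restricts to $s|_{T'}.$
\end{proof}

\subsection{Finiteness in the \'etale topology}

Fix an injective resolution $\Z/l\to I$ in the category of \'etale sheaves with transfers. \'Etale sheafification is exact, so the terms of $I$ are also injective as presheaves and as Nisnevich sheaves (see \cite[6.17--6.19]{MVW}). For a presheaf $P,$ or a complex $P$ of presheaves in homological degrees $\geq0,$ put
\[\HH^j(P):=H^j(\Hom^\bullet(P,I)).\]
This is the group of morphisms $P_\et\to\Z/l[j]$ in the derived category of \'etale sheaves with transfers. The functor $\HH^*$ takes short exact sequences to long exact sequences and direct sums to products, and there is a first quadrant spectral sequence
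\begin{equation}\label{eq: ss}
E_2^{a,b}=\HH^a(H_bP)\Longrightarrow\HH^{a+b}(P).
\end{equation}

The terms of $I$ have no higher \'etale cohomology on smooth schemes (\cite[6.23]{MVW}). Hence $\HH^*(\Z_{tr}(T))=H^*_\et(T,\Z/l)$ for smooth $T,$ and likewise for smooth simplicial schemes. Proper hypercovers satisfy cohomological descent for torsion \'etale sheaves (\cite[Sections 3.3 and 4.3]{SD}). For a hypercover $X_\bullet\to X,$ this means that pull-back is an isomorphism
\begin{equation}\label{eq: descent}
H^*_\et(X,\Z/l)\xrightarrow{\ \cong\ }H^*_\et(X_\bullet,\Z/l)=\HH^*(\Z_{tr}(X_\bullet)).
\end{equation}
In particular, $\HH^*(P(T_\bullet))=0$ for every hypercover $T_\bullet$ of a \emph{smooth} scheme $T.$

\begin{lem}\label{lem: vanishing}
If $F$ is negligible, then $\HH^j(F)=0$ for all $j.$
\end{lem}

\begin{proof}
We use induction on $j,$ for all $F$ at once. The case $j<0$ is trivial. For each smooth connected $T$ and each $s\in F(T),$ choose a hypercover $T_\bullet\to T$ with $s|_{T_0}=0.$ Then $s$ defines a map of complexes $P(T_\bullet)\to F.$ Summing over the isomorphism classes of pairs $(T,s),$ we obtain an exact sequence of complexes
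\[0\longrightarrow R\longrightarrow P\longrightarrow F\longrightarrow0\]
with $\HH^*(P)=0.$ Thus $\HH^j(F)\cong\HH^{j-1}(R).$ Since $F$ sits in degree $0,$ each $H_bR$ injects into $H_bP,$ so it is negligible by Lemma~\ref{lem: negligible}(i). Now \eqref{eq: ss} and the induction hypothesis give $\HH^{j-1}(R)=0.$
\end{proof}

\begin{prop}\label{prop: finite}
For every scheme $X$ and every $j,$ the groups $\HH^j(\Z_{tr}(X))$ and $\HH^j(z(X))$ are finite.
\end{prop}

\begin{proof}
Choose a hypercover $X_\bullet\to X.$ Lemmas~\ref{lem: negligible}(i) and \ref{lem: vanishing} and the spectral sequence \eqref{eq: ss} give $\HH^*(P(X_\bullet))=0.$ By \eqref{eq: descent}, it follows that $\HH^j(\Z_{tr}(X))\cong H^j_\et(X,\Z/l).$ This group is finite (\cite[Corollaire 1.10]{Finitude}).

Next, choose a Nagata compactification $X\subset\bar X$ with complement $Z.$ Lemmas~\ref{lem: negligible}(ii) and \ref{lem: vanishing} give an exact sequence
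\[\HH^{j-1}(\Z_{tr}(Z))\longrightarrow\HH^j(z(X))\longrightarrow\HH^j(\Z_{tr}(\bar X)),\]
whose outer terms we have just shown to be finite.
\end{proof}

\subsection{The existence theorem}\label{sub: existence}

We need two facts on the complex $\Z/l(n)=\Z(n)/l,$ which by definition is zero in cohomological degrees $>n.$ First, it is quasi-isomorphic to $\mu_l^{\otimes n}\cong\Z/l$ in the \'etale topology (\cite[Theorem 10.3]{MVW}). Second, the Beilinson--Lichtenbaum theorem of Rost and Voevodsky (\cite[Introduction, Theorem C]{HW}) states that the change of topology map
\[H^j_{Nis}(T,\Z/l(n))\longrightarrow H^j_\et(T,\mu_l^{\otimes n})\]
is bijective for all smooth $T$ and all $j\leq n.$

\begin{prop}\label{prop: compact}
If $n\geq0$ and $m\leq n+2,$ then ${}_l\Gamma(\underline{\Hom}(M^c(X),\Z(n)[m]))$ is finite for every scheme $X.$
\end{prop}

\begin{proof}
Put $F=z(X),$ and let $D$ be the derived category of Nisnevich sheaves with transfers. As $\Z(n)$ is $\A^1$-local (\cite[Corollary 14.9]{MVW}), the group in question is ${}_l\Hom_D(F,\Z(n)[m]).$ By the coefficient sequence, it is a quotient of $\Hom_D(F,\Z/l(n)[m-1]).$

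By the first fact, there is a map of complexes $\Z/l(n)\to I$ that is an \'etale quasi-isomorphism. By the second, it induces isomorphisms on Nisnevich cohomology sheaves in degrees $\leq n.$ Its source is zero in degree $n+1,$ so its cone $Q$ has Nisnevich cohomology sheaves only in degrees $\geq n+1.$ Consider the exact sequence
\[\Hom_D(F,Q[m-2])\longrightarrow\Hom_D(F,\Z/l(n)[m-1])\longrightarrow\Hom_D(F,I[m-1]).\]
The first term is zero, because $F$ is a sheaf in degree $0$ and $m-2\leq n.$ The last term is $\HH^{m-1}(F),$ which is finite by Proposition~\ref{prop: finite}.
\end{proof}

For an abelian group $V,$ write $\underline V:=V\otimes\Z_{tr}(\Spec k)$ for the constant sheaf. Suslin's rigidity theorem (\cite[Theorem 7.20]{MVW}) states that, for a homotopy invariant presheaf with transfers $G$ killed by $l,$ the canonical map $\underline{G(k)}\to G$ becomes an isomorphism after \'etale sheafification.

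\begin{prop}\label{prop: Suslin}
The group ${}_l\Gamma(M(X))$ is finite for every scheme $X.$
\end{prop}

\begin{proof}
Put $F=\Z_{tr}(X).$ Its Suslin complex $C_*F$ is torsion free, so there is an exact sequence
\[0\longrightarrow C_*F\xrightarrow{\ l\ }C_*F\longrightarrow L\longrightarrow0.\]
We have $\Gamma(M(X))=H_0(C_*F(k))$ by \cite[Proposition 14.18]{MVW}. Hence ${}_l\Gamma(M(X))$ is a quotient of the $\Z/l$-vector space $V:=H_1(L(k)).$

The map $F\to C_*F$ is an $\A^1$-weak equivalence, and the \'etale sheaf $\Z/l$ is $\A^1$-local (\cite[9.15 and 9.25]{MVW}). So $\HH^*(C_*F)\cong\HH^*(F),$ and $\HH^1(L)$ is finite by Proposition~\ref{prop: finite} and the exact sequence above.

The homology presheaves of $L=C_*(F/l)$ are homotopy invariant (\cite[Corollary 2.19]{MVW}) and killed by $l.$ By rigidity, $\underline{L(k)}\to L$ is an \'etale quasi-isomorphism. Being a complex of vector spaces, $L(k)$ has $V[1]$ as a direct summand. Therefore $\HH^1(\underline V[1])=\Hom(V,\Z/l)$ is a direct summand of $\HH^1(L),$ and $V$ is finite.
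\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $A$ be either of the two motives. By Propositions~\ref{prop: compact} and \ref{prop: Suslin}, ${}_l\Gamma(A)$ is finite, and so is its subgroup ${}_l\Gamma_{alg}(A).$ Apply Proposition~\ref{prop: criterion}.
\end{proof}

\begin{rem}
The sheaves $\Z_{tr}(X)$ and $z(X)$ may be interchanged in the last two propositions, and $H_1$ may be replaced by $H_{i+1}$ in the proof of the second. The same argument thus gives universal regular homomorphisms for $\underline{\Hom}(M(X),\Z(n)[m])$ with $m\leq n+2,$ and for $M(X)[-i]$ and $M^c(X)[-i]$ with any $i.$
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bondarko} M. V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory {\bf 6} (2010), 387--504; arXiv:0704.4003.

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, Springer, 2019.

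\bibitem{deJong} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES {\bf 83} (1996), 51--93.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem{Finitude} P. Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in: Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. {\bf 569}, Springer, 1977.

\bibitem{FV} E. M. Friedlander and V. Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. {\bf 143}, Princeton Univ. Press, 2000, 138--187.

\bibitem{Geisser} T. Geisser, \emph{Applications of de Jong's theorem on alterations}, in: Resolution of singularities (Obergurgl, 1997), Progr. Math. {\bf 181}, Birkh\"auser, 2000, 299--314.

\bibitem{HW} C. Haesemeyer and C. Weibel, \emph{The norm residue theorem in motivic cohomology}, Ann. of Math. Stud. {\bf 200}, Princeton Univ. Press, 2019.

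\bibitem{Kahn} B. Kahn, \emph{On the universal regular homomorphism in codimension $2$}, arXiv:2007.07592.

\bibitem{Kelly} S. Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque {\bf 391} (2017); see also arXiv:1305.5349.

\bibitem{KellySuslin} S. Kelly, \emph{Un isomorphisme de Suslin}, arXiv:1407.5772.

\bibitem{Kohrita} T. Kohrita, \emph{The algebraic part of motivic cohomology}, with an appendix by B. Kahn, arXiv:1512.02320.

\bibitem{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. {\bf 2}, Amer. Math. Soc., 2006.

\bibitem{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem{Murre} J. P. Murre, \emph{Applications of algebraic $K$-theory to the theory of algebraic cycles}, in: Algebraic geometry, Sitges 1983, Lecture Notes in Math. {\bf 1124}, Springer, 1985, 216--261.

\bibitem{SD} B. Saint-Donat, \emph{Techniques de descente cohomologique}, SGA 4, Expos\'e V$^{\mathrm{bis}}$, Lecture Notes in Math. {\bf 270}, Springer, 1972.

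\bibitem{Saito} H. Saito, \emph{Abelian varieties attached to cycles of intermediate dimension}, Nagoya Math. J. {\bf 75} (1979), 95--119.

\bibitem{SerreAlb} J.-P. Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese}, S\'eminaire Chevalley {\bf 4} (1958--59), Expos\'e 10.

\bibitem{SerreGACC} J.-P. Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. {\bf 117}, Springer, 1988.

\bibitem{Suslin} A. Suslin, \emph{Higher Chow groups and etale cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. {\bf 143}, Princeton Univ. Press, 2000, 239--254.

\bibitem{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. {\bf 123} (1996), 61--94.

\end{thebibliography}

\end{document}
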